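\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ort}{\mathrm{O}(2)}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Isospectral potentials on magnetic two-tori]{Isospectral potentials on magnetic two-tori\\ and rotations of phase space}
\author{Claude}
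\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin showed that an even potential on a generic flat two-torus is determined by the spectrum of its Schr\"odinger operator on a line bundle of Chern number one. The problem has remained open for potentials that are not even, and uniqueness is known to fail on special tori. We solve it for every real-analytic potential on every flat two-torus when the magnetic field is constant. The spectrum determines an explicit transform of the potential exactly up to an orthogonal map of the plane. In particular, it determines both the torus and the potential up to isometry, unless the potential has additional periods.
\end{abstract}

\maketitle

\section{Introduction}

Flat tori are a basic testing ground for the question of whether a potential can be recovered from the eigenvalues of its Schr\"odinger operator. In the absence of a magnetic field there are continuous isospectral families, and the rigidity theory of Eskin, Ralston, and Trubowitz~\cite{ERT} requires further conditions on the potential. Guillemin~\cite{Gui} discovered that one quantum of magnetic flux changes the picture. Suppose that the lattice has \emph{nondegenerate length spectrum}, i.e., that lattice vectors of equal length agree up to sign. If the potential and the magnetic field are even, and the field is close to a constant, then the spectrum on a line bundle of Chern number one determines both. Eskin and Ralston gave a short proof in~\cite{ER1}; see \cite{ER2} for a corrected account, in which the evenness hypothesis is made explicit.

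Gordon, Guerini, Kappeler, and Webb~\cite{GGKW} took up the problem for general potentials and constant magnetic fields. For generic lattices they recover the even part of the potential and partial information about its odd part. They recover the whole potential from the spectra of \emph{all} translation invariant connections, and they construct isospectral potentials which show that the condition on the lattice cannot simply be dropped. Two questions remained. Does a single spectrum determine a potential that has no symmetry? And which potentials are isospectral when the lattice is not generic?

In this paper, we answer both questions for real-analytic potentials. Let $M=\R^2/\Lambda$ be a flat torus, and let $L$ be a Hermitian line bundle on $M$ of Chern number $\pm1$, with a unitary connection $\nabla$ of constant curvature. For a smooth $V:M\to\R$ we consider
\begin{gather*}
H_V:=\nabla^*\nabla+V
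\end{gather*}
on $L^2(M,L)$. Eigenvalues are always listed in increasing order with multiplicity, starting from the index $0$. They determine the area of $M$ by Weyl's law, and so we scale all tori to have area $2\pi$. The ground state of $\nabla^*\nabla$ has exactly one zero (see Section~\ref{sec:heisenberg}), which we take as the origin of $M$. Set
\begin{gather}\label{eq:sharp}
V^\sharp(x):=\frac12\sum_{h\in\frac12\Lambda/\Lambda}V(x+h)-V(x),
\end{gather}
regarded as a function on $\R^2$. The map $V\mapsto V^\sharp$ is an involution that only changes the signs of some Fourier coefficients. Let $M'=\R^2/\Lambda'$ be a second torus, equipped and normalized in the same way.

\begin{theorem}\label{thm:main}
Let $V$ be real-analytic on $M$, and let $V'$ be smooth on $M'$. The following are equivalent.
\begin{enumerate}[(1)]
\item The operators $H_V$ and $H_{V'}$ are isospectral.
\item The $n$-th eigenvalues of $H_V$ and $H_{V'}$ agree for all sufficiently large $n$.
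\item We have $(V')^\sharp=V^\sharp\circ g$ for some $g\in\Ort$.
\end{enumerate}
\end{theorem}

There is no assumption of symmetry, smallness, or genericity on the potentials, and no assumption on the lattices.

\begin{corollary}\label{cor:main}
Let $V$ be real-analytic, let $V'$ be smooth, and suppose that $H_V$ and $H_{V'}$ are isospectral.
\begin{enumerate}[(1)]
\item If $V$ has no periods outside $\Lambda$, then there is $g\in\Ort$ with $g\Lambda'=\Lambda$ and $V'=V\circ g$.
\item If $\Lambda'=\Lambda$ has nondegenerate length spectrum, then $V'(x)$ is identically equal to $V(x)$ or to $V(-x)$.
\item For given $V$ and $\Lambda'$, there are only finitely many possibilities for $V'$.
\end{enumerate}
\end{corollary}

The following examples illustrate the ambiguities that are left.

\begin{example}\
\begin{enumerate}[(1)]
\item The potentials $V(x)$ and $V(-x)$ are always isospectral.
\item For $V=V'=0$ the spectrum does not depend on the lattice. Thus the first part of Corollary~\ref{cor:main} needs a hypothesis on $V$.
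\item Let $\Lambda=\sqrt\pi\,\Z\times2\sqrt\pi\,\Z$. Then $V=\cos(2\sqrt\pi\,x_2)$ and $V'=-\cos(2\sqrt\pi\,x_1)$ are isospectral, since $V^\sharp=V$ and $(V')^\sharp=-V'$. No isometry of $M$ takes one to the other. Noncongruent isospectral potentials in this setting go back to~\cite{GGKW}.
\end{enumerate}
\end{example}

The map $g$ in Theorem~\ref{thm:main} need not preserve any lattice, because it acts on the phase space of a harmonic oscillator. By a \emph{symbol} we mean a smooth function $u:\R^2\to\R$ that is periodic with respect to some lattice, of arbitrary covolume. Let $u^w$ be its Weyl quantization, and let $\lambda_n(u)$ be the eigenvalues of
\begin{gather*}
P_u:=-\frac{d^2}{ds^2}+s^2+u^w
\end{gather*}
on $L^2(\R)$. We will see that $H_V$ is unitarily equivalent to $P_{V^\sharp}$. Hence Theorem~\ref{thm:main} is a special case of our second main result.

\begin{theorem}\label{thm:oscillator}
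Let $u$ and $u'$ be symbols, and assume that $u$ is real-analytic. If $\lambda_n(u)=\lambda_n(u')$ for all sufficiently large $n$, then $u'=u\circ g$ for some $g\in\Ort$. Conversely, $P_{u\circ g}$ and $P_u$ are isospectral for every $g\in\Ort$.
\end{theorem}

The proof concerns the translates $u_a:=u(\,\cdot+a)$ and the \emph{band functions} $a\mapsto\lambda_n(u_a)$. We first show that the spectrum at $a=0$ determines the average of the eigenvalue counting measure over every circle $|a|=r$. The principle that analyticity separates the contributions of different lattice lengths to a trace is due to~\cite{ERT}. For large $n$ the bands are disjoint, and so we obtain the distribution of values of each \emph{individual} band function on every circle. This nonlinear information is what detects the odd part of $u$. We prove that it determines a periodic real-analytic function up to $\Ort$. Finally, we read off $u$ from the high bands. The required asymptotics are of the kind found by Klein, Korotyaev, and Pokrovski~\cite{KKP} and by Elton~\cite{Elt}, and applied to an inverse problem by Pokrovski~\cite{Pok}.

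Section~\ref{sec:heisenberg} contains the reduction to the harmonic oscillator. In Section~\ref{sec:heat}, we study heat traces and obtain the averages over circles. In Section~\ref{sec:regularity}, we check that $u'$ is automatically real-analytic. Section~\ref{sec:bands} treats the band functions, and Section~\ref{sec:circles} treats value distributions on circles. The main results are proved in Section~\ref{sec:proofs}.

\section{The Heisenberg group and the harmonic oscillator}\label{sec:heisenberg}

In this section, we fix notation and identify $H_V$ with $P_{V^\sharp}$. We identify $\R^2$ with $\C$, and write $\bar kl=k\cdot l+i\,k\wedge l$. Let $J$ be the rotation by $\pi/2$. On $L^2(\R)$, set
\begin{gather*}
\eta:=\Big(s,-i\frac{d}{ds}\Big),\qquad b:=\frac{\eta_1+i\eta_2}{\sqrt2},\qquad
D(k):=e^{ik\cdot\eta}=e^{i(kb^*+\bar kb)/\sqrt2}.
\end{gather*}
We refer to~\cite{Fol} for the standard properties of these operators. We have $[b,b^*]=1$ and $P_0=2b^*b+1$, and the normalized Hermite functions $e_n$ satisfy $P_0e_n=(2n+1)e_n$. Moreover,
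\begin{gather}\label{eq:weyl}
D(k)D(l)=e^{-ik\wedge l/2}D(k+l),\qquad e^{i\varphi b^*b}D(k)e^{-i\varphi b^*b}=D(e^{i\varphi}k).
\end{gather}
A symbol has a Fourier series $u(x)=\sum_k\wh u(k)e^{ik\cdot x}$ over a lattice, and we put $\wh u(k)=0$ for all other $k\in\R^2$. Then $u^w=\sum_k\wh u(k)D(k)$.

By~\eqref{eq:weyl}, rotating $u$ does not change the spectrum of $P_u$. Complex conjugation on $L^2(\R)$ commutes with $P_0$ and takes $D(k)$ to $D(-\bar k)$. Since $u$ is real, it takes $P_u$ to the operator with symbol $u(\bar x)$. This proves the last assertion of Theorem~\ref{thm:oscillator}.

\begin{proposition}\label{prop:reduction}
The operator $H_V$ is unitarily equivalent to $P_{V^\sharp}$.
\end{proposition}

\begin{proof}
Since $M$ has area $2\pi$, the dual lattice $\Gamma:=\{k:k\cdot\Lambda\subset2\pi\Z\}$ equals $J\Lambda$. Let $\chi(k):=1$ for $k\in2\Gamma$, and $\chi(k):=-1$ for the remaining $k\in\Gamma$. Then \eqref{eq:sharp} says that $V^\sharp$ has Fourier coefficients $\chi(k)\wh V(k)$, and one checks modulo $2\Gamma$ that
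\begin{gather}\label{eq:semichar}
\chi(k)\chi(l)=e^{ik\wedge l/2}\chi(k+l).
\end{gather}

Choose the orientation of $\R^2$ and a trivialization of the pullback of $L$ such that $-i\nabla=\Pi:=-i\partial-\frac12Jx$. The magnetic translations
\begin{gather*}
T(k)f(x):=e^{ik\cdot x/2}f(x+Jk)
\end{gather*}
commute with $\Pi$, and $T(k)T(l)=e^{ik\wedge l/2}T(k+l)$. Sections of $L$ are the functions with $T(k)f=\chi_0(k)f$ for all $k\in\Gamma$, where $\chi_0$ is some unimodular solution of~\eqref{eq:semichar}. The quotient $\chi_0/\chi$ is a character of $\Gamma$, and a change of origin multiplies $\chi_0$ by an arbitrary character. We may thus choose the origin such that $\chi_0=\chi$.

The operators $\widetilde D(k):=e^{ik\cdot J\Pi}$ are given by $\widetilde D(k)f(x)=e^{ik\cdot x/2}f(x-Jk)$. They act unitarily on $L^2(M,L)$ and satisfy the first relation in~\eqref{eq:weyl}. By the Stone--von Neumann theorem, $\widetilde D$ is a multiple of $D$. The multiplicity is the dimension of the kernel of the lowering operator, which here is $\sqrt2(\partial_{\bar z}+z/4)$ with $z=x_1+ix_2$. This kernel consists of the functions $e^{-|z|^2/4}\theta(z)$, where $\theta$ is entire and
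\begin{gather*}
\theta(z+\omega)=\chi(J\omega)\,e^{\bar\omega z/2+|\omega|^2/4}\,\theta(z)\qquad(\omega\in\Lambda).
\end{gather*}
This is the transformation law of the odd theta function of $\Lambda$. The solutions form a one-dimensional space and vanish exactly on $\Lambda$. Hence our origin is the one chosen in the introduction, and there is a unitary map $L^2(M,L)\to L^2(\R)$ that takes $\widetilde D$ to $D$ and $\nabla^*\nabla$ to $P_0$. For $k\in\Gamma$, multiplication by $e^{ik\cdot x}$ equals $\widetilde D(k)T(k)=\chi(k)\widetilde D(k)$, and so $V$ is taken to $(V^\sharp)^w$.
\end{proof}

\begin{remark}
Up to normalization, $\nabla^*\nabla-1=2b^*b$ is the Heisenberg Laplace operator of the theory of Jacobi forms. For its factorization, and for the decomposition of real-analytic forms into raised theta functions, see Berndt and Schmidt~\cite{BS} and Bringmann, Raum, and Richter~\cite{BRR}.
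\end{remark}

\section{Heat traces}\label{sec:heat}

In this section, we expand $Z_u(t,a):=2\sinh t\,\Tr e^{-tP_{u_a}}$ in a Fourier series in $a$, and we show that its terms can be separated according to the length of the frequency.

For $k_1,\dots,k_p\in\R^2$ and $\sigma$ in the simplex $\Delta_p:=\{0\le\sigma_1\le\dots\le\sigma_p\le1\}$, put
\begin{gather*}
m:=\sum_jk_j,\qquad K:=\sum_j|k_j|,\qquad \tau_{ij}:=1-2|\sigma_i-\sigma_j|,\\
Q(t):=\sum_{i,j}k_i\cdot k_j\,\frac{\cosh(t\tau_{ij})}{4\sinh t}+i\sum_{i<j}k_i\wedge k_j\,\frac{\sinh(t\tau_{ij})}{2\sinh t},\qquad
F(t):=Q(t)-\frac{|m|^2}{4}\coth t.
\end{gather*}
For $\re t>0$ we have the Gaussian identity
\begin{gather}\label{eq:wick}
2\sinh t\,\Tr\Big(e^{-t\sigma_1P_0}D(k_1)e^{-t(\sigma_2-\sigma_1)P_0}\cdots D(k_p)e^{-t(1-\sigma_p)P_0}\Big)=e^{-Q(t)}.
\end{gather}
Indeed, let $t>0$, and write $\langle X\rangle:=2\sinh t\,\Tr(Xe^{-tP_0})$. The left hand side is $\langle e^{iX_1}\cdots e^{iX_p}\rangle$ with $X_j=(k_je^{-2t\sigma_j}b^*+\bar k_je^{2t\sigma_j}b)/\sqrt2$. Wick's formula evaluates it as $\exp\big(-\frac12\sum_j\langle X_j^2\rangle-\sum_{i<j}\langle X_iX_j\rangle\big)$. Now insert $\langle bb^*\rangle=e^t/(2\sinh t)$ and $\langle b^*b\rangle=e^{-t}/(2\sinh t)$, and continue analytically in $t$.

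\begin{lemma}\label{lem:phase}
There is an absolute constant $C_0\ge1$ such that the following hold.
\begin{enumerate}[(1)]
\item If $\re t>0$, then $\re Q(t)\ge0$. If $t>0$, then $\re Q(t)\ge|m|^2/(4t)$.
\item The function $F$ is holomorphic for $|t|<\pi$, the value $F(0)$ is purely imaginary, and $|F(t)-F(0)|\le C_0|t|K^2$ for $|t|\le2$.
\item If $\re t>0$ and $|t|\le1$, then $\re F(t)\ge-C_0|t||m|K$.
\item If $m=0$, then $0\le F'(0)\le K^2/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) H\"older's inequality for Schatten norms and~\eqref{eq:wick} give $|e^{-Q}|\le|\sinh t|/\sinh(\re t)$ for all $k_1,\dots,k_p$. Since $Q$ is quadratic in these vectors, scaling them shows that $\re Q\ge0$. For $t>0$, expanding $\cosh(t(1-2\sigma))$ in a Fourier series on $[0,1]$ yields
\begin{gather*}
\re Q=\sum_{n\in\Z}\frac{t}{4(t^2+\pi^2n^2)}\Big\|\sum_je^{2\pi in\sigma_j}k_j\Big\|^2,
\end{gather*}
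with the Hermitian norm of $\R^2\otimes\C$. The term $n=0$ is $|m|^2/(4t)$.

(2) We obtain $F$ from $Q$ by replacing $\cosh(t\tau_{ij})$ with $\cosh(t\tau_{ij})-\cosh t$. The claims follow, since $|\tau_{ij}|\le1$.

(3) Adjoin $k_0:=-m$ and $\sigma_0:=0$, and let $\widetilde Q$ be the function $Q$ of the extended data. Then
\begin{gather*}
F=\widetilde Q+\sum_{j\ge1}m\cdot k_j\,\frac{\cosh(t\tau_{0j})-\cosh t}{2\sinh t}+i\sum_{j\ge1}m\wedge k_j\,\frac{\sinh(t\tau_{0j})}{2\sinh t}.
\end{gather*}
Here $\re\widetilde Q\ge0$ by~(1), and the other two terms have real part $O(|t||m|K)$.

(4) Let $d_{ij}:=|\sigma_i-\sigma_j|$ and $\gamma(s):=\sum_{\sigma_j\le s}k_j$. Using $m=0$, we find that
\begin{gather*}
F'(0)=-\frac12\sum_{i,j}k_i\cdot k_j\,(d_{ij}-d_{ij}^2)=\int_0^1|\gamma|^2\,ds-\Big|\int_0^1\gamma\,ds\Big|^2.
\end{gather*}
This is the variance of $\gamma$. The values of $\gamma$ lie on a closed polygon of length $K$. Such a polygon lies in the disc of radius $K/4$ centered at the midpoint of two points that bisect its length, and the bound follows.
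\end{proof}

We insert~\eqref{eq:wick} into the Dyson series of $e^{-tP_{u_a}}$, which converges in trace norm. This gives
\begin{gather}\label{eq:fourier}
Z_u(t,a)=\sum_me^{im\cdot a}\,e^{-\frac14|m|^2\coth t}\,\Phi_m^u(t),
\end{gather}
where
\begin{gather}\label{eq:Phi}
\Phi_m^u(t):=\sum_{p\ge0}\;\sum_{k_1+\dots+k_p=m}\;\prod_j\wh u(k_j)\int_{\Delta_p}(-t)^pe^{-F(t)}\,d\sigma .
\end{gather}
By Lemma~\ref{lem:phase}~(1), these series converge absolutely and locally uniformly for $\re t>0$. The same lemma shows that for every $\rho\ge0$,
\begin{gather}\label{eq:tail}
\sum_{|m|\ge\rho}e^{-\frac14|m|^2\coth t}\,|\Phi_m^u(t)|=O\big(e^{-\rho^2/(4t)}\big)\qquad(t\downarrow0).
\end{gather}

\begin{definition}
Let $\cG$ be the space of holomorphic functions $f$ on $\re t>0$ for which there are $C,t_0>0$ and $c_0,c_1,\ldots\in\C$ such that
\begin{gather*}
\Big|f(t)-\sum_{j<r}c_jt^j\Big|\le C^{r+1}r!\,|t|^r
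\end{gather*}
for all $r\ge0$ and all $t$ with $\re t>0$ and $|t|<t_0$.
\end{definition}

The space $\cG$ contains all entire functions, and the coefficients of $f\in\cG$ satisfy $|c_r|\le C^{r+1}r!$. We need the classical uniqueness property of Watson and Nevanlinna:
\begin{gather}\label{eq:watson}
\text{if $f\in\cG$ and $f(t)=O(t^r)$ as $t\downarrow0$ for every $r$, then $f=0$.}
\end{gather}
In that case all $c_j$ vanish, and optimizing $r$ gives $|f(1/w)|\le C'e^{-c|w|}$ for $\re w>1/t_0$, with $c>0$. A nonzero bounded holomorphic function on a half-plane has a convergent logarithmic integral on vertical lines, and so $f=0$.

The next lemma is a magnetic counterpart of Harg\'e's results~\cite{Har} on the Borel summation of heat expansions.

\begin{lemma}\label{lem:gevrey}
If $u$ is real-analytic, then $\Phi^u_m\in\cG$ for every $m$.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<1$ with $S:=\sum_k|\wh u(k)|e^{2\varepsilon|k|}<\infty$, and $0<t_0\le1$ with $C_0t_0|m|\le\varepsilon$. Consider one integrand $h(t):=(-t)^pe^{-F(t)}$ in~\eqref{eq:Phi}, and put $\rho:=\varepsilon/(C_0(1+K))$. By Lemma~\ref{lem:phase}~(2) and~(3), we have $|h|\le e^{\varepsilon K}$ both on the disc $|t|\le\rho$ and on the half-disc $\re t>0$, $|t|<t_0$. Hence the Taylor coefficients of $h$ satisfy $|h_j|\le e^{\varepsilon K}\rho^{-j}$, and on the half-disc
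\begin{gather*}
\Big|h(t)-\sum_{j<r}h_jt^j\Big|\le3e^{\varepsilon K}\Big(\frac{2|t|}{\rho}\Big)^r.
\end{gather*}
To see this, sum the remaining Taylor series if $|t|\le\rho/2$, and estimate each term on the left otherwise. Since $(1+K)^r\le r!\,\varepsilon^{-r}e^{\varepsilon(1+K)}$, the right hand side is at most $C^{r+1}r!\,|t|^re^{2\varepsilon K}$, where $C$ depends only on $\varepsilon$. Summation in~\eqref{eq:Phi} replaces $e^{2\varepsilon K}$ by at most $\sum_pS^p/p!$, which proves the claim.
\end{proof}

For $r\ge0$, define a measure on $\R$ by
\begin{gather*}
\mu^u_r:=\frac1{2\pi}\int_0^{2\pi}\sum_{n\ge0}\delta_{\lambda_n(u_a)}\Big|_{a=re^{i\varphi}}\,d\varphi .
\end{gather*}

\begin{proposition}\label{prop:averages}
Let $u$ and $u'$ be real-analytic symbols with $\lambda_n(u)=\lambda_n(u')$ for all large $n$. Then $\mu_r^u-\mu_r^{u'}=\mu_0^u-\mu_0^{u'}$ for all $r>0$.
\end{proposition}

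\begin{proof}
The function $E(t):=Z_u(t,0)-Z_{u'}(t,0)$ is entire. Let $0=\rho_0<\rho_1<\cdots$ be the lengths of the vectors in the two lattices of frequencies, and set $S_j:=\sum_{|m|=\rho_j}(\Phi_m^u-\Phi_m^{u'})\in\cG$. By~\eqref{eq:fourier},
\begin{gather*}
\sum_{j\ge0}e^{-\frac14\rho_j^2\coth t}S_j(t)=E(t).
\end{gather*}
Now \eqref{eq:tail} and~\eqref{eq:watson} give $S_0=E$. If $j\ge1$ and $S_i=0$ for $0<i<j$, then \eqref{eq:tail} gives $S_j(t)=O\big(e^{-(\rho_{j+1}^2-\rho_j^2)/(4t)}\big)$, and hence $S_j=0$ as well.

The average of $e^{im\cdot a}$ over $|a|=r$ depends only on $|m|$. Therefore the average of $Z_u(t,a)-Z_{u'}(t,a)$ over this circle is $E(t)$. The proposition follows from the uniqueness theorem for Laplace transforms.
\end{proof}

\section{Regularity of isospectral symbols}\label{sec:regularity}

The purpose of this section is to allow a merely smooth $u'$ in Theorem~\ref{thm:oscillator}. As in the work of Br\"uning~\cite{Bru} and of Smith and Zworski~\cite{SZ} on Sobolev regularity, we show that the quadratic part of a heat coefficient dominates the rest. Here we have to follow the dependence of all constants on the order.

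\begin{proposition}\label{prop:regularity}
Let $u$ and $w$ be symbols with $\lambda_n(u)=\lambda_n(w)$ for all large $n$. If $u$ is real-analytic, then so is $w$.
\end{proposition}

\begin{proof}
Below, $C$ and $c$ are positive constants that depend only on $u$ and $w$. By Lemma~\ref{lem:phase}~(1) and~(2), the series~\eqref{eq:Phi} for $\Phi_0^w$ can be differentiated termwise on $[0,1]$ any number of times. Let $c_r$ be its Taylor coefficients at $0$. By \eqref{eq:fourier} and~\eqref{eq:tail}, the difference $\Phi_0^u-\Phi_0^w$ agrees to infinite order at $0$ with an entire function. Hence Lemma~\ref{lem:gevrey} gives
\begin{gather}\label{eq:growth}
|c_r|\le C^{r+1}r!.
\end{gather}

We first derive an inequality for $N_s:=\sum_k|k|^{2s}|\wh w(k)|^2$, where $s\ge4$ is a large integer. For a term of~\eqref{eq:Phi} with $m=0$, write $F=F(0)+qt+R(t)$ with $R(t)=\sum_{j\ge2}R_jt^j$. Set
\begin{gather*}
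y:=\max(K/2,s),\qquad\delta:=4s/y^2\le1.
\end{gather*}
Lemma~\ref{lem:phase} gives $0\le q\le y^2/4$ and $\sum_j|R_j|\le CK^2$. Write $[t^j]$ for the $j$-th Taylor coefficient. Then $4^ss!\,q^i/i!\le y^{2s}\delta^{s-i}$ for $0\le i\le s$, and $\sum_j\delta^j\,\big|[t^j]e^{-R}\big|\le\exp(CK^2\delta^2)\le C$. Multiplying the series of $e^{-qt}$ and $e^{-R}$, we obtain
\begin{gather}\label{eq:coeff}
4^ss!\,\big|[t^{s+2-p}]e^{-F}\big|\le Cy^{2s}\delta^{p-2}\qquad(2\le p\le s+2).
\end{gather}
If $p=2$, then $k_1=-k_2=:k$, the function $F$ is odd, and $q=d(1-d)|k|^2$ with $d=\sigma_2-\sigma_1$. Since $R_2=0$ and $K^2\delta^3\le C/s$, the same computation shows that
\begin{gather*}
(-4)^ss!\,[t^s]e^{-F}=|k|^{2s}\Big(\big(4d(1-d)\big)^s+O(1/s)\Big)\qquad(|k|\ge s).
\end{gather*}
The integral of $(4d(1-d))^s$ over $\Delta_2$ is at least $cs^{-1/2}$. Thus the terms with $p=2$ contribute at least $cs^{-1/2}N_s-Cs^{2s}$ to $(-4)^ss!\,c_{s+2}$. Those with $p\le1$ contribute nothing. By \eqref{eq:growth} and~\eqref{eq:coeff},
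\begin{gather}\label{eq:recursion}
N_s\le(Cs)^{2s}+Cs^{1/2}\sum_{p\ge3}\frac1{p!}\sum_{k_1+\dots+k_p=0}y^{2s}\delta^{p-2}\prod_j|\wh w(k_j)|.
\end{gather}

Define $A_j\ge0$ by $N_j=(A_jj)^{2j}j^{-3}$. If the $A_j$ are bounded, then $w$ is real-analytic. Otherwise there are infinitely many $s$ with $A:=A_s=\max_{j\le s}A_j$, and $A\to\infty$ along them. For such an $s$, with $A\ge2$, put
\begin{gather*}
x(k):=\frac{|k|}{eA},\qquad
\psi(x):=\begin{cases}x&\text{if }0\le x\le s,\\ s\log(ex/s)&\text{if }x\ge s,\end{cases}\qquad
h(k):=e^{\psi(x(k))}|\wh w(k)|.
\end{gather*}
The function $\psi$ is concave, and $s\log(ex/s)\le\psi(x)\le x$ for $x>0$. The choice of $s$ means that
\begin{gather*}
\sum_k\big(ex(k)/j\big)^{2j}|\wh w(k)|^2\le j^{-3}\qquad(1\le j\le s).
\end{gather*}
For $j=s$ this bounds the sum of $h^2$ over $x(k)\ge s$ by $s^{-3}$. For $j=i^2$ and $i^2\le x<(i+1)^2$ we have $j\log(ex/j)\ge x-\frac92$, and so the sum of $h^2$ over this range is at most $e^9i^{-6}$. The sum over $x(k)<1$ is at most $C$. Consequently,
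\begin{gather}\label{eq:h}
\sum_{x(k)\ge X}h(k)^2\le CX^{-5/2}\quad(0<X\le s),\qquad
\sum_kh(k)\min\Big(1,\frac{s^2}{x(k)^2}\Big)\le CA.
\end{gather}
The second bound follows from the Cauchy--Schwarz inequality on dyadic annuli, since $O(A^2X^2)$ frequencies satisfy $x(k)\le X$ when $X\ge1$.

The terms of~\eqref{eq:recursion} with $y\le As/2$ contribute at most $Cs^{1/2}(As/2)^{2s}$. In the remaining terms $y=K/2\ge|k_j|$ for every $j$. Concavity gives $\sum_j\psi(x(k_j))\ge2\psi(y/(eA))$, and hence
\begin{gather*}
y^{2s}\prod_j|\wh w(k_j)|\le(As)^{2s}\prod_jh(k_j).
\end{gather*}
Moreover, $\delta\le16A^{-2}s^{-1}\min(1,s^2/x(k_j)^2)$ for every $j$. The two longest $k_j$ have length at least $y/p$, and so they satisfy $x(k_j)\ge s/(2ep)$. There are fewer than $p^2$ choices for their indices. We sum over these two vectors, keeping the others fixed, by the Cauchy--Schwarz inequality and the first bound in~\eqref{eq:h}. Then we sum over each of the other vectors, using one factor $\delta$ and the second bound. The total contribution is at most
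\begin{gather*}
Cs^{1/2}(As)^{2s}s^{-5/2}\sum_{p\ge3}\frac{p^{9/2}}{p!}\Big(\frac{C}{As}\Big)^{p-2}\le\frac CA\,(As)^{2s}s^{-3}.
\end{gather*}
Dividing~\eqref{eq:recursion} by $N_s=(As)^{2s}s^{-3}$, we arrive at $1\le s^3(C/A)^{2s}+Cs^{7/2}4^{-s}+C/A$. This is false for large $s$ and $A$.
\end{proof}

\section{Band functions}\label{sec:bands}

In this section, we show that the high bands are disjoint and determine their leading term. Sharper asymptotics for a fixed operator are given in~\cite{Elt}. We include a proof because we need uniformity in $a$.

Let $L_n^{(j)}$ be the Laguerre polynomials, and set $\ell_n(r):=e^{-r^2/4}L^{(0)}_n(r^2/2)$. Then $\langle D(k)e_n,e_n\rangle=\ell_n(|k|)$. More generally, for $j\ge0$ and $x=|k|^2/2$ (see~\cite{Fol}),
\begin{gather*}
|\langle D(k)e_n,e_{n+j}\rangle|=\Big(\frac{n!}{(n+j)!}\Big)^{1/2}x^{j/2}e^{-x/2}\,|L_n^{(j)}(x)|.
\end{gather*}
Fej\'er's formula~\cite[Theorem~8.22.1]{Sze} shows that, for fixed $r>0$, $k\ne0$, and $j\in\Z$,
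\begin{gather}
\label{eq:fejer}
\ell_n(r)=\pi^{-1/2}(nr^2/2)^{-1/4}\cos\big(r\sqrt{2n}-\tfrac\pi4\big)+O(n^{-3/4}),\\
\label{eq:offdiag}
\langle D(k)e_n,e_{n+j}\rangle=O(n^{-1/4}).
\end{gather}
We also use $|\ell_n|\le1$ and the uniform bound~\cite[Lemma~1.5.3]{Tha}
\begin{gather}\label{eq:uniform}
|\ell_n(r)|\le Cn^{-1/4}r^{-1/2}\qquad(0<r\le2\sqrt n).
\end{gather}

\begin{proposition}\label{prop:bands}
Let $u$ be a symbol with $\wh u(0)=0$. For all large $n$ and all $a\in\R^2$, the eigenvalue $\lambda_n(u_a)$ is simple, and it is the only eigenvalue of $P_{u_a}$ in $[2n,2n+2]$. Uniformly in $a$,
\begin{gather}\label{eq:bands}
\lambda_n(u_a)=2n+1+\sum_k\ell_n(|k|)\,\wh u(k)\,e^{ik\cdot a}+o(n^{-1/4}).
\end{gather}
If $u$ is real-analytic, then so is $a\mapsto\lambda_n(u_a)$ for all large $n$.
\end{proposition}

\begin{proof}
Let $k\ne0$ and $p_j:=|\langle D(k)e_n,e_{n+j}\rangle|^2$. By~\eqref{eq:weyl},
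\begin{gather*}
\Big|\sum_jp_je^{ij\varphi}\Big|=\big|\langle D(-k)D(e^{i\varphi}k)e_n,e_n\rangle\big|=\big|\ell_n\big(2|k||\sin(\varphi/2)|\big)\big|.
\end{gather*}
The $L^{3/2}$-norm of this function of $\varphi$ is at most $Cn^{-1/4}(|k|^{-1/2}+|k|^{1/2})$. This follows from~\eqref{eq:uniform} if $|k|\le\sqrt n$, and from $|\ell_n|\le1$ otherwise. By the Hausdorff--Young inequality, the $\ell^3$-norm of $(p_j)$ obeys the same bound.

Put $U:=(u_a)^w$. Summing over $k$, we see that the sequence $\big(n^{1/8}\langle Ue_n,e_{n+j}\rangle\big)_j$ is bounded in $\ell^6$. Each of its entries tends to $0$ as $n\to\infty$, by~\eqref{eq:offdiag} and dominated convergence. Both statements are uniform in $a$. Define $G$ by $Ge_{n+j}:=(1+|j|)^{-1/2}e_{n+j}$. Then, uniformly in $a$,
\begin{gather}\label{eq:G}
\|GUe_n\|^2=o(n^{-1/4}),\qquad\|GUG\|=o(1).
\end{gather}
Indeed, the indices $|j|>j_0$ contribute $O(n^{-1/4}j_0^{-1/3})$ to the first quantity by H\"older's inequality, and $O(j_0^{-1/2})$ to the second. For fixed $j_0$, only finitely many matrix entries remain.

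Take $n$ so large that $\|GUG\|\le\frac14$. Let $\alpha e_n+\phi$, with $\phi\perp e_n$, be an eigenvector of $P_0+U$ with eigenvalue $\lambda\in[2n,2n+2]$. On $e_n^\perp$, the operator $G(P_0-\lambda)G$ is diagonal with entries of modulus at least $\frac12$. Projecting the eigenvalue equation onto $e_n^\perp$ and applying $G$ therefore yields $\|G^{-1}\phi\|\le4|\alpha|\,\|GUe_n\|$. In particular, $\alpha\ne0$. The component along $e_n$ now gives
\begin{gather*}
\big|\lambda-2n-1-\langle Ue_n,e_n\rangle\big|\le4\|GUe_n\|^2.
\end{gather*}
The same argument applies to $\kappa U$ for $0\le\kappa\le1$. Hence for large $n$ no eigenvalue of $P_0+\kappa U$ meets $2n$ or $2n+2$ as $\kappa$ increases from $0$ to $1$. This proves the first claim, and \eqref{eq:bands} follows from~\eqref{eq:G}. If $u$ is real-analytic, then $U$ is a real-analytic function of $a$ in operator norm, and a simple eigenvalue inherits this property.
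\end{proof}

\section{Value distributions on circles}\label{sec:circles}

In this section, we prove the geometric result that allows us to treat all lattices at once. The \emph{distribution} of a function on a circle is the image of normalized arc length under that function.

\begin{theorem}\label{thm:circles}
Let $f,\tilde f:\R^2\to\R$ be real-analytic, and periodic with respect to lattices $\Lambda$ and $\tilde\Lambda$. Suppose that $f$ and $\tilde f$ have the same distribution on every circle centered at $0$. Then $\tilde f=f\circ g$ for some $g\in\Ort$.
\end{theorem}

We work in the structure $\R_{\rm an}$, generated over the real field by the restrictions of real-analytic functions to compact boxes. It is o-minimal~\cite{DD}, i.e., its definable subsets of $\R$ are finite unions of points and intervals. In particular, it is a definable condition that a member of a definable family of subsets of $\R$ is infinite. We use three standard consequences (see~\cite[Chapters~4, 6, and~7]{vdD}).
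\begin{enumerate}[(a)]
\item If a definable subset of $\R^d\times\R$ has infinite fibers over a nonempty open subset of $\R^d$, then it has an interior point.
\item A definable family of nonempty sets has a definable choice function.
\item A definable map on a nonempty open set is $C^2$ on some nonempty open subset.
\end{enumerate}

Call a function \emph{one-directional} if it has the form $q(\nu\cdot x)$ for a unit vector $\nu$. Fix closed discs $B,\tilde B\subset\R^2$. For $c,\tilde c\in\R^2$, let $I(c,\tilde c)$ be the set of $v\in\R$ for which there are $x\in B$ and $\tilde x\in\tilde B$ with
\begin{gather}\label{eq:tangent}
\begin{gathered}
f(x)=\tilde f(\tilde x)=v,\qquad|x-c|=|\tilde x-\tilde c|>0,\\
0\ne\nabla f(x)\parallel x-c,\qquad0\ne\nabla\tilde f(\tilde x)\parallel\tilde x-\tilde c.
\end{gathered}
\end{gather}
Thus two circles of equal radius, centered at $c$ and $\tilde c$, touch the curves of level $v$. We say that $(c,\tilde c)$ is \emph{matched} if there is a Euclidean isometry $\Psi$ with $\Psi(c)=\tilde c$ such that $\tilde f\circ\Psi=f$ on some nonempty open disc in $B\cap\Psi^{-1}(\tilde B)$. This is a definable condition, and it implies that $\tilde f\circ\Psi=f$ on $\R^2$.

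\begin{lemma}\label{lem:matched}
Suppose that $f$ is not one-directional. Let $Y$ be the definable set of all $c\in\R^2$ for which there is $\tilde c\in\R^2$ such that $I(c,\tilde c)$ is infinite and $(c,\tilde c)$ is not matched. Then $Y$ has no interior point.
\end{lemma}

\begin{proof}
Assume the contrary. By~(b), we can choose $\tilde c=\Psi(c)$ definably for $c\in Y$. By (a), the set of $(v,c)$ with $v\in I(c,\Psi(c))$ has an interior point. By (b) and~(c), there are an open interval $I$ and an open disc $O\subset Y$ such that $\Psi$ is $C^2$ on $O$ and \eqref{eq:tangent} has $C^2$ solutions $x(v,c)$ and $\tilde x(v,c)$ on $I\times O$. Write
\begin{gather*}
x=c+\rho\nu,\qquad\tilde x=\Psi(c)+\rho\tilde\nu,
\end{gather*}
where $\rho>0$ and $\nu,\tilde\nu$ are unit vectors.

Since $f(x(v,c))=v$, the derivatives of $x$ with respect to $c$ are orthogonal to $\nu$, whereas $\partial_vx$ is not. The former cannot vanish identically, since otherwise $O$ would lie on a single normal line of a level curve. Hence $x$ has rank two somewhere, and its image has an interior point. This remains true if $I$ and $O$ are shrunk.

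We claim that $\partial_v\nu$ does not vanish identically. Otherwise, for each $c$ the point $x(v,c)$ traces a segment of the line $c+\R\nu(c)$, on which $\nabla f\wedge\nu(c)=0$. By analyticity this holds on the entire line. If the line were dense modulo $\Lambda$, then $f$ would be one-directional. Thus $\nu(c)$ is always parallel to a vector of $\Lambda$, and by continuity it is constant. But then $\nabla f\wedge\nu$ vanishes on an open set, and again $f$ is one-directional. This proves the claim, and we shrink $I\times O$ so that $\partial_v\nu\ne0$ everywhere.

Now differentiate $\rho=|x-c|=|\tilde x-\Psi(c)|$ with respect to $c$. The derivatives of $x$ and $\tilde x$ drop out, because they are orthogonal to $\nu$ and $\tilde\nu$, respectively. We obtain
\begin{gather*}
\nu(v,c)=d\Psi(c)^{\mathsf T}\,\tilde\nu(v,c).
\end{gather*}
For fixed $c$, the vector $\tilde\nu$ must therefore trace a nontrivial arc of the unit circle, which $d\Psi(c)^{\mathsf T}$ maps into the unit circle. Hence $d\Psi(c)$ is orthogonal for every $c\in O$, and $\Psi$ is the restriction of a Euclidean isometry. It follows that $\tilde\nu=d\Psi\,\nu$ and $\tilde x=\Psi(x)$. Thus $\tilde f\circ\Psi=f$ on the image of $x$, and $(c,\Psi(c))$ is matched. This contradicts the choice of $\Psi$.
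\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
Suppose first that both functions are one-directional. After rotations, $f=q(x_1)$ and $\tilde f=\tilde q(x_1)$. For $h=q-\tilde q$ and for $h=q^2-\tilde q^2$, we have $\int_0^{2\pi}h(r\cos\varphi)\,d\varphi=0$ for all $r$. The Taylor series at $0$ then shows that $h$ is odd. Hence the unordered pairs $\{q(s),q(-s)\}$ and $\{\tilde q(s),\tilde q(-s)\}$ agree, and
\begin{gather*}
\big(\tilde q(s)-q(s)\big)\big(\tilde q(s)-q(-s)\big)=0.
\end{gather*}
By analyticity, one factor vanishes identically.

By symmetry, we may now assume that $f$ is not one-directional. A number $v$ is a critical value of a smooth function on a circle if and only if the measure of the preimage of $(v-\varepsilon,v+\varepsilon)$ is not $O(\varepsilon)$ as $\varepsilon\to0$. Therefore the restrictions of $f$ and $\tilde f$ to any circle centered at $0$ have the same critical values.

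There is a regular point $x_0$ of $f$ at which the level curve has nonzero curvature. Otherwise $f$ would be constant on a segment, and hence on a line, through every regular point. Lines of different levels are parallel, and so $f$ would be one-directional. Choose $B$ with $x_0$ in its interior, and let $\tilde B$ contain a fundamental domain of $\tilde\Lambda$.

The functions $f$ and $\vartheta:=\arg\nabla f$ are local coordinates at $x_0$. Let $\Omega\subset B$ be a small coordinate rectangle $|f-v_0|\le\varepsilon$, $|\vartheta-\vartheta_0|\le\varepsilon$ centered at $x_0$. Let $\Sigma$ be the set of $c$ with $|\arg(-c)-\vartheta_0|<\varepsilon/2$ and $|c|>R$. If $R$ is large, then $|\arg(x-c)-\vartheta_0|<\varepsilon$ for all $x\in\Omega$ and $c\in\Sigma$.

Fix $c\in\Sigma\cap\Lambda$, and let $|v-v_0|\le\varepsilon$. The intermediate value theorem, applied on the level arc $f=v$ in $\Omega$, gives a point $x$ with $\vartheta(x)=\arg(x-c)$. By periodicity, $x-c$ is a critical point of $f$ on the circle of radius $|x-c|$ about $0$, with critical value $v$. Hence $\tilde f$ has a critical point on the same circle with the same value. Write it as $\tilde x-\tilde c$ with $\tilde x\in\tilde B$ and $\tilde c\in\tilde\Lambda$. By Sard's theorem, $\nabla\tilde f(\tilde x)\ne0$ for almost every $v$, and then $v\in I(c,\tilde c)$. Since $\tilde\Lambda$ is countable, we conclude that
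\begin{gather}\label{eq:infinite}
\text{for every $c\in\Sigma\cap\Lambda$ there is $\tilde c\in\tilde\Lambda$ such that $I(c,\tilde c)$ is infinite.}
\end{gather}

The set $\Sigma\cap\Lambda$ contains $c_0+\N\omega_1+\N\omega_2$ for some $c_0$ and linearly independent $\omega_1,\omega_2$. Suppose that $Y$ contained all of these points. Then the definable set of $s\in\R$ for which $Y$ meets the line $c_0+s\omega_1+\R\omega_2$ infinitely often would contain an interval. By~(a), this contradicts Lemma~\ref{lem:matched}. Hence some $c\in\Sigma\cap\Lambda$ lies outside $Y$, and \eqref{eq:infinite} provides a matched pair $(c,\tilde c)\in\Lambda\times\tilde\Lambda$. Let $\Psi$ be the corresponding isometry. Then $g_0(x):=\Psi(x+c)-\tilde c$ lies in $\Ort$, and $\tilde f\circ g_0=f$ by periodicity.
\end{proof}

\section{Isospectral symbols and potentials}\label{sec:proofs}

We can now combine the results of the preceding sections.

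\begin{proof}[Proof of Theorem~\ref{thm:oscillator}]
The converse statement was proved in Section~\ref{sec:heisenberg}. Suppose that $\lambda_n(u)=\lambda_n(u')$ for large $n$. By Proposition~\ref{prop:regularity}, $u'$ is real-analytic. By Proposition~\ref{prop:bands}, $\lambda_n(u)-2n-1$ tends to $\wh u(0)$. Hence $\wh u(0)=\wh{u'}(0)$, and we may assume that both vanish.

The measure $\mu_0^u-\mu_0^{u'}$ has finite support. Proposition~\ref{prop:averages} thus shows that $\mu_r^u$ and $\mu_r^{u'}$ agree on $[2n,2n+2]$ for all $r$, once $n$ is large. By Proposition~\ref{prop:bands}, this says that the two $n$-th band functions have the same distribution on every circle centered at $0$. They are periodic and real-analytic, and so Theorem~\ref{thm:circles} gives $g_n\in\Ort$ with
\begin{gather*}
\lambda_n(u'_a)=\lambda_n(u_{g_na})\qquad(a\in\R^2).
\end{gather*}
Insert~\eqref{eq:bands}, multiply by $e^{-ik\cdot a}$, and take mean values over $a\in\R^2$. We find that, uniformly in $k\in\R^2$,
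\begin{gather}\label{eq:compare}
\ell_n(|k|)\big(\wh{u'}(k)-\wh u(g_nk)\big)=o(n^{-1/4}).
\end{gather}

Let $\rho_1,\rho_2,\dots$ be the positive lengths in the two lattices of frequencies. By Dirichlet's approximation theorem, there are $R_j\to\infty$ such that $e^{i\rho_lR_j}\to1$ for every $l$. Choose integers $n_j$ with $\sqrt{2n_j}-R_j\to0$. By~\eqref{eq:fejer}, $n_j^{1/4}\ell_{n_j}(\rho_l)$ has a nonzero limit for every $l$. Hence \eqref{eq:compare} implies that
\begin{gather}\label{eq:limit}
\sup_{|k|=\rho_l}\big|\wh{u'}(k)-\wh u(g_{n_j}k)\big|\longrightarrow0\qquad(j\to\infty)
\end{gather}
for every $l$. If $u'=0$, then this gives $u=0$. Otherwise fix $k_0$ with $\wh{u'}(k_0)\ne0$. For large $j$, the vector $g_{n_j}k_0$ is one of the finitely many frequencies of $u$ of length $|k_0|$. Thus $g_{n_j}$ takes only finitely many values, and it equals a fixed $g$ along a subsequence. Now \eqref{eq:limit} gives $\wh{u'}(k)=\wh u(gk)$ for all $k$, i.e., $u'=u\circ g$.
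\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:reduction} to both tori, and then Theorem~\ref{thm:oscillator} to $u=V^\sharp$ and $u'=(V')^\sharp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $g$ be as in Theorem~\ref{thm:main}, let $\Gamma$ and $\Gamma'$ be the dual lattices, and set $S:=\{k\in\Gamma\setminus\{0\}:\wh V(k)\ne0\}$. Then $g^{-1}S\subset\Gamma'$.

(1) The hypothesis means that $S$ generates $\Gamma$. Hence $g^{-1}\Gamma\subset\Gamma'$, and equality holds because the covolumes agree. Thus $g\Lambda'=\Lambda$, and composition with $g$ intertwines the involutions~\eqref{eq:sharp} of the two tori.

(2) Since $\Gamma=J\Lambda$ has nondegenerate length spectrum, $g^{-1}k=\pm k$ for each $k\in S$. If $k,l\in S$ had different signs, then $k\perp l$ and $|k+l|=|k-l|$, which is excluded. Hence $(V')^\sharp(x)=V^\sharp(\pm x)$ for a single sign, and so $V'(x)=V(\pm x)$.

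(3) If $S$ is empty, then $V$ and $V'$ are the same constant. Otherwise fix $k\in S$. Only finitely many $g\in\Ort$ satisfy $g^{-1}k\in\Gamma'$.
\end{proof}

We close by recording the limits of the argument.

\begin{remark}
The analyticity of $V$ is used in Lemma~\ref{lem:gevrey} and in Theorem~\ref{thm:circles}, and we make no claim when both potentials are merely smooth. The constancy of the magnetic field and the value of the Chern number are used to make the high bands simple and disjoint. Thus our results do not contain Guillemin's theorem for smooth even data with variable field, and they do not cover Chern numbers other than $\pm1$.
\end{remark}

\end{document}
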